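\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\bG{\mathbf G}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Aut{\textnormal{Aut}}

\begin{document}

\title{The Cohomology of the Deligne-Mumford Spaces\\
of Real Curves of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all rational Betti numbers of the Deligne-Mumford moduli space
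$\R\ov\cM_{1,\ell}$ of real genus~1 curves with $\ell$ conjugate pairs of marked points.
We also show that, unlike in the complex case, its entire cohomology ring is generated by
the boundary strata.
In every positive genus, we show that the total Betti number of $\R\ov\cM_{g,\ell}$ is
$(g\!+\!\ell)!$ up to an exponential factor.
To the same precision, this is the square root of the total Betti number of~$\ov\cM_{g,2\ell}$.
Similar estimates imply that the moduli spaces of stable pointed curves of large genus
are not maximal real varieties.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
The Deligne-Mumford moduli spaces of real curves underlie real Gromov-Witten theory~\cite{GZ}
in the same way as the spaces $\ov\cM_{g,n}$ underlie the complex theory.
Their cohomology in genus~0 is now well understood.
Etingof, Henriques, Kamnitzer, and Rains~\cite{EHKR} computed it for real marked points;
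see also \cite{Cey,KR,Rains}.
For conjugate pairs of marked points, Chen and Zinger~\cite{CZ} constructed the moduli spaces
by blowups, and Chen, Georgieva, and Zinger~\cite{CGZ} deduced a presentation of
the rational cohomology ring.
Both papers put forward the topology of the real moduli spaces as a subject for further study.\\

\noindent
The known results in positive genus are of a coarser kind.
They concern connectedness~\cite{Sep}, orientations~\cite{GZ},
and orbifold Euler characteristics of the uncompactified spaces~\cite{GHJ}.
We know of no earlier computation of the Betti numbers of the compactified spaces
beyond the smallest dimensions, or even of their order of magnitude.
We treat the spaces $\R\ov\cM_{g,\ell}$ of real genus~$g$ curves with $\ell$~conjugate pairs
of marked points, which are the ones used in~\cite{GZ}.
We compute their Betti numbers in genus~1 and find the size of their cohomology in every genus.

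\subsection{The genus 1 case}

\noindent
By Keel's theorem~\cite{Keel}, the boundary strata generate the cohomology of~$\ov\cM_{0,n}$.
By~\cite{CGZ}, the same holds for~$\R\ov\cM_{0,\ell}$.
The Betti numbers of $\ov\cM_{1,n}$ were found by Getzler~\cite{Getzler},
and Petersen~\cite{Pet} proved that the strata span its even cohomology.
They do not span all of it, as cusp forms contribute for $n\!\ge\!11$.
Theorem~\ref{g1_thm} shows that there is no such exception for $\R\ov\cM_{1,\ell}$
and gives a closed formula for its Betti numbers.
The first of these appear in Table~\ref{Betti_tbl}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$\ell$& $b_0$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$&$b_6$&$b_7$\\
\hline
1&1&1\\
2&1&1&3&2\\
3&1&1&13&14&8&3\\
4&1&1&42&59&122&80&19&4
\end{tabular}
\caption{The nonzero rational Betti numbers of $\R\ov\cM_{1,\ell}$ for $\ell\!\le\!4$.}
\label{Betti_tbl}
\end{table}

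\noindent
The blowups of~\cite{CZ} start from a product with~$\C\P^1$, which is special to genus~0.
We instead blow $\R\ov\cM_{g,\ell}$ down to the real form of Hassett's space~\cite{Hassett}
in which all marked points may collide.
This step adapts the complex wall-crossing of Kannan, Serpente, and Yun~\cite{KSY}
and of Kiem~\cite{Kiem}.
In the complex case, purity then turns a count of strata into Betti numbers.
The real spaces carry no Hodge structures, and the main task is to find a substitute.\\

\noindent
We cover the real Hassett space in genus~1 by two open subsets on which
the power maps of the Tate curve act.
The cubing map provides weights, as it does for toric varieties~\cite{Weber}.
The squaring map folds one of the subsets onto a chamber.
This makes a reflection group act on its cohomology, through the construction of~\cite{Davis}.
Two opposite inequalities between degrees and weights, as in the Clemens-Schmid sequence,
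then determine every map in the Mayer-Vietoris sequence.

\subsection{The higher genus case}

\noindent
Harer and Zagier~\cite{HZ} showed that the Euler characteristic of~$\cM_g$ grows like~$g^{2g}$,
up to an exponential factor.
The asymptotics of the Betti numbers of~$\ov\cM_{g,n}$ for fixed~$g$ are studied in~\cite{CK}.
Theorem~\ref{growth_thm} gives the size of the cohomology of $\R\ov\cM_{g,\ell}$
uniformly in $g$ and~$\ell$.
Euler characteristics cannot detect it directly: for even~$g$ the dimension is odd,
and the orbifold Euler characteristic vanishes.
We instead embed the cohomology of the complex moduli space of about half the genus into
that of~$\R\ov\cM_{g,\ell}$.
The matching upper bound comes from counting ribbon graphs with a mirror symmetry.\\

\noindent
The same count bounds mod~2 Betti numbers.
The real variety $\ov\cM_{0,n}$ is maximal, i.e.~it attains equality in the Smith-Thom inequality;
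see \cite{EHKR,KR}.
By Theorem~\ref{max_thm}, this fails for the spaces of pointed curves of large genus.

\section{Main statements}
\label{thm_sec}

\noindent
Cohomology has rational coefficients unless indicated otherwise.
For a space~$X$, let
$$P(X)=\sum_i\dim H^i(X)\,t^i,\qquad b_*(X)=\sum_i\dim H^i(X), \qquad q=t^2.$$
A point of $\R\ov\cM_{g,\ell}$ is a stable genus~$g$ curve~$C$ with marked points
$z_1^{\pm},\ldots,z_{\ell}^{\pm}$ and an anti-holomorphic involution~$\si$ such that
$\si(z_j^+)\!=\!z_j^-$.
This space is a compact orbifold of dimension $3g\!-\!3\!+\!2\ell$, usually non-orientable.
It is locally the $\si$-fixed part of the deformation space of~$C$
modulo the automorphisms commuting with~$\si$.\\

\noindent
The curves with exactly $m$ nodes form a suborbifold of codimension~$m$;
a conjugate pair counts as two nodes.
Its connected components are the \textsf{strata}.
We call $x\!\in\!H^m(\R\ov\cM_{g,\ell})$ a \textsf{strata class} if it vanishes on
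the open subset of curves with fewer than $m$~nodes.
Equivalently, $x$ is Poincar\'e dual to a cycle which is a linear combination of
co-oriented strata of codimension~$m$.
Forgetful morphisms do not increase the number of nodes and so pull back
strata classes to strata classes.

\subsection{The genus 1 case}

\noindent
Define
$$u_{\pm}(y)=\frac{e^{(q\pm1)y}-1}{q\pm1}\,,\qquad
\xi(y)=\frac{q^2(e^{2y}\!-\!1)-(e^{2qy}\!-\!1)}{2q(q-1)}=y-4q\frac{y^3}{3!}-\ldots$$
For $\ell\!\ge\!1$ and $a,b\!\ge\!0$, let $\la_{a,b}\!=\!\binom{\ell-1}{a}\binom{\ell}{b}$
if $a\!+\!b$ is even and $\la_{a,b}\!=\!0$ otherwise. Put
$$\theta_{\ell}=\sum_{a\ge b}\la_{a,b}\big(t^{a+b+1}\!-\!t^{2b}\big)
+\sum_{a<b}\la_{a,b}\big(t^{a+b}\!-\!(1\!-\!t\!+\!t^2)t^{2a}\big).$$

\begin{thm}\label{g1_thm}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{Betti_it} The Betti numbers of the spaces $\R\ov\cM_{1,\ell}$ are given by
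\begin{equation*}\begin{split}
\sum_{\ell\ge1}P\big(\R\ov\cM_{1,\ell}\big)\frac{\xi(y)^{\ell}}{\ell!}
={}&\frac{\big(1-(1\!-\!t)u_-(y)\big)^2}{4\big(1-u_-(2y)\big)}
+\frac{\big(1+(1\!-\!t)u_+(y)\big)^2}{4}\\
&+\frac{u_+(2y)-1}{2}-\frac14\log\big(1\!-\!u_-(2y)\big)
+\sum_{\ell\ge1}\theta_{\ell}\frac{y^{\ell}}{\ell!}\,.
\end{split}\end{equation*}
\item\label{gen_it} For every $\ell\!\ge\!1$, the algebra $H^*(\R\ov\cM_{1,\ell})$
is generated by strata classes.
\end{enumerate}
\end{thm}

\noindent
This theorem is proved in Section~\ref{g1_sec}.
Statement~\ref{gen_it} does not extend to any genus $g\!\ge\!2$.
The fiber of $\R\ov\cM_{g,1}\!\lra\!\R\ov\cM_{g,0}$ over a smooth curve without real points
meets no boundary stratum, but the cotangent line at~$z_1^+$ has nonzero degree on~it.
We do not determine the relations among the generators or treat real marked points.

\subsection{The higher genus case}

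\noindent
The next two theorems are proved in Section~\ref{growth_sec}.

\begin{thm}\label{growth_thm}
There exists $A\!>\!1$ such that, for all $g\!\ge\!1$ and $\ell\!\ge\!0$ with
$N\!=\!g\!+\!\ell\!\ge\!2$,
$$A^{-N}N!\le b_*\big(\R\ov\cM_{g,\ell}\big)\le A^NN!
\qquad\hbox{and}\qquad
A^{-N}\le\frac{b_*(\R\ov\cM_{g,\ell})^2}{b_*(\ov\cM_{g,2\ell})}\le A^N.$$
\end{thm}

\noindent
Let $\ov{M}_{g,n}$ be the coarse moduli variety with its standard real structure.
A real variety~$X$ is \textsf{maximal} if $X(\R)$ and $X(\C)$ have the same total Betti number
with $\Z_2$-coefficients.

\begin{thm}\label{max_thm}
There exists $A\!>\!1$ such that $b_*(\ov{M}_{g,1}(\R);\Z_2)\!\le\!A^gg^g$ for all $g\!\ge\!1$.
There exists $g_0$ such that $\ov{M}_{g,n}$ is not maximal whenever $g\!\ge\!g_0$ and $n\!\ge\!1$.
\end{thm}

\section{Blowups: from light to heavy points}
\label{blowup_sec}

\noindent
Fix $g\!\ge\!1$. We use the following facts from \cite[Sections~2--4]{Hassett}.
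Give the marked points rational weights in~$(0,1]$ and allow a set of them to coincide
if its total weight is at most~1.
The resulting stable curves form a smooth proper Deligne-Mumford stack,
which depends only on the collection of sets allowed to coincide.
Lowering the weights induces a reduction morphism, which contracts rational tails.
If a single set~$S$ is added to the collection, this morphism is the blowup along
the codimension $|S|\!-\!1$ locus~$\De_S$ where the points of~$S$ coincide.\\

\noindent
If $z_j^+$ and $z_j^-$ have equal weights for each~$j$, the real curves again form
a compact orbifold.
Let $\cH_{r,s}$ be this orbifold for $r$ pairs of weight~1 and $s$ pairs of very small weight.
Thus, $\cH_{\ell,0}\!=\!\R\ov\cM_{g,\ell}$. Let
$$\rho\!:\R\ov\cM_{g,\ell}\lra Q_{g,\ell}\equiv\cH_{0,\ell}$$
be the reduction morphism.
For a set $S$ of marked points, denote by $\ov{S}$ the conjugate set.
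If $S\!\cap\!\ov{S}\!=\!\emptyset$ and $|S|\!\ge\!2$,
the curves with a rational tail carrying exactly~$S$ form a closed suborbifold
\begin{equation}\label{DS_e}
D_S\approx\R\ov\cM_{g,\ell-|S|+1}\times\ov\cM_{0,|S|+1}\subset\R\ov\cM_{g,\ell}\,.
\end{equation}
Its normal bundle is a complex line bundle.

\begin{prp}\label{wall_prp}
For every $g\!\ge\!1$,
$$\sum_{\ell\ge1}P\big(\R\ov\cM_{g,\ell}\big)\frac{\xi(y)^{\ell}}{\ell!}
=\sum_{\ell\ge1}P(Q_{g,\ell})\frac{y^{\ell}}{\ell!}\,.$$
The space $H^*(\R\ov\cM_{g,\ell})$ is spanned by the image of~$\rho^*$ and the images of
the Gysin homomorphisms of the suborbifolds~$D_S$ with $|S|\!\ge\!3$.
\end{prp}

\begin{proof}
We pass from $\cH_{r,s+1}$ to $\cH_{r+1,s}$ by raising the weight of one light pair to~1.
Give the other light pairs the weights $3^{-1}\epsilon,\ldots,3^{-s}\epsilon$ with $\epsilon$ small.
At each critical value, all the sets~$S$ that reach total weight~1 then contain
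the same number of points of any given pair.

Consider weights just below a critical value.
If two such sets overlap, their union has weight above~1 and their loci~$\De_S$ are disjoint.
If they do not overlap, they are conjugate and their loci are transverse.
A small non-symmetric change of the weights crosses the walls one at a time.
The reduction morphism is therefore the blowup along all these loci.
Since a real point of~$\De_S$ also lies in~$\De_{\ov{S}}$, there are three cases.
\begin{enumerate}[label=$\bullet$,leftmargin=*]

\item If $S\!\neq\!\ov{S}$ and $S\!\cap\!\ov{S}\!\neq\!\emptyset$,
the loci have no real points and the real orbifold is unchanged.

\item If $S\!=\!\ov{S}$, it undergoes a real blowup in the odd codimension $|S|\!-\!1$.
The fibers are points or finite quotients of $\R\P^{|S|-2}$ and so are rationally acyclic.
The cohomology is unchanged.

\item If $S\!\cap\!\ov{S}\!=\!\emptyset$, let $j\!=\!|S|\!-\!1$.
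Near a real point of~$\De_S$, the stack is $\C^j\!\times\!\C^j\!\times\!\C^m$ with
the involution $(v,v',w)\!\mapsto\!(\ov{v'},\ov{v},\ov{w})$,
and the two loci are $v\!=\!0$ and $v'\!=\!0$.
The real orbifold thus undergoes a complex blowup in complex codimension~$j$.
The merged point has weight just below~1, so the center is~$\cH_{r+1,s-j}$.

\end{enumerate}
In the last case, the blowdown identifies the two orientation local systems,
since it does so outside of codimension~2.
It is thus injective on cohomology by Poincar\'e duality.
The exact sequences of the pairs and the Leray-Hirsch theorem then give the usual blowup formula.
The cohomology grows by $(q\!+\!\ldots\!+\!q^{j-1})P(\cH_{r+1,s-j})$,
and the new classes are supported on the exceptional locus.
The preimage of this locus in $\R\ov\cM_{g,\ell}$ is~$D_S$, which gives the second claim.

There are $2^j\binom{s}{j}$ pairs $\{S,\ov{S}\}$ of the last kind. Thus,
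\begin{equation}\label{rec_e}
P(\cH_{r+1,s})=P(\cH_{r,s+1})
+\sum_{j=2}^s2^j\binom{s}{j}\big(q\!+\!\ldots\!+\!q^{j-1}\big)P(\cH_{r+1,s-j}).
\end{equation}
Let $f(x,y)=\sum P(\cH_{r,s})x^ry^s/(r!s!)$, summed over $(r,s)\!\neq\!(0,0)$. Since
$$\xi'(y)=1-\sum_{j\ge2}2^j\big(q\!+\!\ldots\!+\!q^{j-1}\big)\frac{y^j}{j!}\,,$$
\eqref{rec_e} says that $\partial_yf\!=\!\xi'(y)\partial_xf$.
It follows that $f(0,y)\!=\!f(\xi(y),0)$.
\end{proof}

\section{The genus 1 moduli spaces}
\label{g1_sec}

\noindent
Fix $\ell\!\ge\!1$ and let $Q\!=\!Q_{1,\ell}$.
A curve in~$Q$ is either smooth or a cycle of rational curves, each carrying a marked point.
We define strata and strata classes for~$Q$ by the number of nodes, as before.

\subsection{Coordinate charts for $Q$}
\label{charts_subs}

\noindent
A \textsf{framing} of a smooth genus~1 curve~$C$ is a primitive class $\ga\!\in\!H_1(C;\Z)$.
It presents $C$ as $\C^*/p^{\Z}$ for a unique $p$ with $0\!<\!|p|\!<\!1$,
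so that $\ga$ is the class of the unit circle.
A framing of a cycle of rational curves is an orientation of its dual graph.
This orients the vanishing circles, which we again denote by~$\ga$; we then set $p\!=\!0$.\\

\noindent
Framed curves with $n$ light points have no nontrivial automorphisms.
They form a complex manifold~$\cT_n$, \'etale over the Hassett stack.
For each cyclic ordering of the marked points, the Tate curve \cite[Chapter~VII]{DR}
provides a local biholomorphism
$$\big\{x\!\in\!\C^n\!:|x_1\cdots x_n|\!<\!1\big\}\lra\cT_n
\qquad\hbox{with}\quad p=x_1\cdots x_n.$$
We call these maps \textsf{charts}.
The coordinate $x_k$ is the ratio of the $(k\!+\!1)$-st and $k$-th marked points.
If it vanishes, it is the smoothing parameter of a node between them.
The images of the sets $\{|x_k|\!\le\!1\}$ cover~$\cT_n$,
so $p$ is a proper map to the unit disk.
Dividing a framed curve by the $d$-th roots of unity defines a proper map
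$\Phi_d\!:\cT_n\!\lra\!\cT_n$.
In every chart, it raises all coordinates to the $d$-th power.\\

\noindent
Let $\wt{U}^{\pm}\!\subset\!\cT_{2\ell}$ be the submanifold of framed real curves with
$\si_*\ga\!=\!\pm\ga$. It is preserved by each~$\Phi_d$.
Let $\iota$ be the involution reversing the framing.
A smooth real curve has exactly two framings of each kind,
and the two framings of a nodal one are of the same kind.
The quotients $U^{\pm}\!=\!\wt{U}^{\pm}/\iota$ thus form an open cover of~$Q$.
Their intersection is the subspace~$Q^{\circ}$ of smooth curves.\\

\noindent
Suppose $\si_*\ga\!=\!-\ga$.
On a smooth curve, $z$ can be rescaled so that either $\si(z)\!=\!\ov{z}$ with $p\!\in\!\R$
or $\si(z)\!=\!\sqrt{p}\,\ov{z}$ with $p\!>\!0$.
In the first case there are two real circles if $p\!>\!0$ and one if $p\!<\!0$;
in the second case there are none.
On a nodal curve, $\si$ either preserves every component or rotates the dual graph by a half-turn.
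Accordingly,
$$\wt{U}^-=\wt{U}^H\sqcup\wt{U}^K.$$
Pick a point $w_k$ from each conjugate pair and denote its conjugate by~$\ov{w}_k$.
The orderings $w_1,\ldots,w_{\ell},\ov{w}_1,\ldots,\ov{w}_{\ell}$ give charts for~$\wt{U}^K$
with coordinates $(x_1,\ldots,x_{\ell})\!\in\!\C^{\ell}$ and $p\!=\!|x_1\cdots x_{\ell}|^2$.\\

\noindent
Suppose $\si_*\ga\!=\!\ga$.
On a smooth curve, $\si(z)\!=\!c/\ov{z}$ with $c,p\!\in\!\R$.
It preserves two of the circles $|z|\!=\!\textnormal{const}$, which we call the \textsf{ends}.
An end has \textsf{sign}~$+$ if $\si$ fixes it pointwise and sign~$-$ otherwise.
On a nodal curve, $\si$ reflects the dual graph, and the ends correspond to the two fixed points.
Such an end is either the invariant circle of a real component, with a sign as before,
or a real node, to which we give the sign~0.

Let $V\!\lra\!\wt{U}^+$ be the double cover on which the ends are labeled 0 and~1,
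and $\tau$ be its deck transformation.
Then $U^+\!=\!V/G$, where $G\!=\!\{1,\iota,\tau,\iota\tau\}$.
The orderings $w_1,\ldots,w_{\ell},\ov{w}_{\ell},\ldots,\ov{w}_1$ give charts for~$V$
with coordinates
$$(x_0,x_1,\ldots,x_{\ell})\in\R\!\times\!\C^{\ell-1}\!\times\!\R,
\qquad p=x_0x_{\ell}|x_1\cdots x_{\ell-1}|^2.$$
The signs of the ends are those of $x_0$ and~$x_{\ell}$.\\

\noindent
The space $Q^{\circ}$ has three components $Q^{\circ}_j$, where $j\!=\!0,1,2$ is
the number of real circles.
Each is of the form $(0,1)\!\times\!(T/{\pm1})$, where the torus~$T$ is the quotient
of~$C^{\ell}$ by the one-dimensional group of translations commuting with~$\si$.
Let $\al,\be\!\in\!H^1(C)$ be a $\si$-invariant and a $\si$-anti-invariant class
with $\int_C\al\be\!=\!1$.
Then $H^*(T)$ is the exterior algebra on the classes $\al_i\!-\!\al_j$ and~$\be_j$.
We bigrade it by the degrees $a$ in the~$\al$'s and $b$ in the~$\be$'s. Thus,
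\begin{equation}\label{La_e}
H^*(Q^{\circ}_j)=\La\equiv\bigoplus_{a+b\,\textnormal{even}}\!\!\!\La^{a,b},
\qquad \dim\La^{a,b}=\la_{a,b}.
\end{equation}

\subsection{Weights}
\label{weights_subs}

\noindent
Let $W$ be $V$ or $\wt{U}^K$. Put $F\!=\!\{p\!=\!0\}\!\subset\!W$ and $W^{\circ}\!=\!W\!-\!F$.
The map $|p|\!:W\!\lra\![0,1)$ is proper and is a trivial fibration over~$(0,1)$.
Therefore $H^*(W)\!=\!H^*(F)$, and there is an exact sequence
\begin{equation}\label{les_e}
\ldots\lra H^i_F(W)\lra H^i(F)\lra H^i(W^{\circ})\lra H^{i+1}_F(W)\lra\ldots,
\end{equation}
where $H^*_F(W)\!=\!H^*(W,W^{\circ})$.
The map $\Phi_3$ preserves every stratum and acts on this sequence.
We say that the generalized eigenspace of~$\Phi_3^*$ with eigenvalue~$3^w$ has \textsf{weight}~$w$.
Since $\Phi_3^*$ triples the class of $d\arg z$ and fixes that of $d\log|z|/\log|p|$,
\begin{equation}\label{toruswt_e}
\hbox{bidegree $(a,b)$ has weight $a$ on~$V^{\circ}$ and weight $b$ on the smooth part of~$\wt{U}^-$.}
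\end{equation}

\noindent
In a suitable chart, a stratum $S\!\subset\!F$ is described as follows:
$m$ complex and $e$ real coordinates vanish, the other $d$ complex coordinates are nonzero,
and the other $r$ real coordinates have prescribed signs.
Thus, $S\!\approx\!(\C^*)^d\!\times\!\R^r$ has codimension $2m\!+\!e$.
Here $e\!=\!r\!=\!0$ for $W\!=\!\wt{U}^K$, and $e\!+\!r\!=\!2$ for $W\!=\!V$.
The weight~$w$ part of $H^*_c(S)$ lies in degree $d\!+\!r\!+\!w$, and $w\!\le\!d$.
The Thom class of~$S$ has weight~$m$, and $H^j(S)$ has weight~$j$.
Denoting the local cohomology along~$S$ by~$H^*_S$, we obtain
\begin{alignat}{2}
\label{wt1_e}
&\hbox{weight $w$ occurs in }H^i_c(S)&\quad&\Longrightarrow\quad i\ge2w+r,\\
\label{wt2_e}
&\hbox{weight $w$ occurs in }H^i_S&\quad&\Longrightarrow\quad
i=2w+e-j,\quad\hbox{where}~~j=i-\textnormal{codim}\,S\ge0.
\end{alignat}

\begin{lmm}\label{wt_lmm}
Let $\nu\!\ge\!0$. Consider a $\Phi_3$-invariant direct summand of~\eqref{les_e},
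cut out by a finite group that acts compatibly with the filtration of~$F$ by strata.
Suppose that only strata with $r\!\ge\!\nu$ contribute to it through~$H^*_c(S)$ and
only strata with $e\!\le\!\nu$ contribute through~$H^*_S$.
Then the following hold in this summand.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The restriction $H^i(F)\!\lra\!H^i(W^{\circ})$ in weight~$w$ is
onto if $i\!=\!2w\!+\!\nu$ and an isomorphism if $i\!>\!2w\!+\!\nu$.
Its domain vanishes if $i\!<\!2w\!+\!\nu$.
\item Every element of its kernel lifts to a class in $H^i_F(W)$ that vanishes
over the open subset of curves with fewer than $i$~nodes.
\end{enumerate}
\end{lmm}

\begin{proof}
Filter $F$ by strata.
By \eqref{wt1_e} and~\eqref{wt2_e}, weight~$w$ occurs in $H^i(F)$ only for $i\!\ge\!2w\!+\!\nu$
and in $H^i_F(W)$ only for $i\!\le\!2w\!+\!\nu$.
This gives the first claim.
A kernel element of weight~$w$ has degree $i\!=\!2w\!+\!\nu$ and a lift of the same weight.
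By~\eqref{wt2_e}, only strata with $j\!=\!0$ contribute in this degree and weight.
These have exactly $i$~nodes.
\end{proof}

\noindent
For a symmetry~$\varphi$, its \textsf{weighted trace} on a cohomology group~$H^*$ is
the sum over $i$ and~$w$ of $(-1)^iq^w$ times the trace of~$\varphi$ on
the weight~$w$ part of~$H^i$.
It is additive over strata.
On $H^*_c((\C^*)^d\!\times\!\R^r)$, the identity has weighted trace $(-1)^r(q\!-\!1)^d$,
and the inversion of all factors has weighted trace $(q\!+\!1)^d$.

A conjugate pair of components carrying $k$ pairs of marked points contributes a factor
$(\C^*)^{k-1}$ to a stratum, and the points can be distributed between the two components
in $2^k$ ways.
A real component of a given sign contributes
$(\C^*)^k/S^1\!\approx\!(\C^*)^{k-1}\!\times\!\R$.
The exponential generating functions of the weighted traces are therefore
\begin{equation}\label{blocks_e}
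\begin{array}{l|cc}
&\hbox{identity}&\hbox{inversion}\\
\hline
\hbox{conjugate pair of components}&u_-(2y)&u_+(2y)\\
\hbox{real component}&-u_-(y)&u_+(y)
\end{array}
\end{equation}

\subsection{The cohomology of $U^-$ and $U^+$}
\label{Upm_subs}

\noindent
Let $I^{\pm}$ and $K^{\pm}$ be the image and the kernel of the restriction
$H^*(U^{\pm})\!\lra\!H^*(Q^{\circ})$.
Define polynomials $E^{\pm}_{\ell}$ by
\begin{align*}
4\sum_{\ell\ge1}E^-_{\ell}\frac{y^{\ell}}{\ell!}&=-\log\big(1\!-\!u_-(2y)\big)+u_+(2y),\\
4\sum_{\ell\ge1}E^+_{\ell}\frac{y^{\ell}}{\ell!}&=
\frac{\big(1-(1\!-\!t)u_-(y)\big)^2}{1-u_-(2y)}+\big(1+(1\!-\!t)u_+(y)\big)^2-2+u_+(2y).
\end{align*}

\begin{prp}\label{Um_prp}
The subspace $I^-$ is the direct sum of the graph of a bigraded isomorphism
$H^*(Q^{\circ}_2)\!\lra\!H^*(Q^{\circ}_1)$ and of
$\bigoplus_{a\ge b}\La^{a,b}\!\subset\!H^*(Q^{\circ}_0)$.
The Poincar\'e polynomial of~$K^-$ is
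$$E^-_{\ell}-\sum_{a\ge b}\la_{a,b}q^b.$$
Every homogeneous element of~$K^-$ extends to a strata class of~$Q$ that vanishes on~$U^+$.
\end{prp}

\begin{proof}
We begin with~$\wt{U}^H$.
The torus $(S^1)^{\ell}$ acts on it by rotating $z_j^+$ and $z_j^-$ in opposite directions.
The map $(z_j^+/z_j^-)_j$ from $\wt{U}^H$ to $(S^1)^{\ell}$ is equivariant with respect to squaring.
Thus,
\begin{equation}\label{UH_e}
H^*(\wt{U}^H)=H^*(B)\otimes H^*\big((S^1)^{\ell}\big),
\end{equation}
where $B$ is the orbit space. The same holds over the two components of the smooth part.

An orbit is determined by~$p$ and the absolute values of the marked points.
Thus, $B$ consists of two copies of $B_+$ glued along $\{p\!=\!0\}$,
where $B_+\!\subset\!\cT_{\ell}$ is given by $x_k\!\ge\!0$ in the charts.
The space $B_+$ is a topological manifold with boundary $\partial B_+\!=\!\{p\!=\!0\}$,
so it is homotopy equivalent to its interior.
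As in Section~\ref{weights_subs}, both $B$ and $B_+$ have the cohomology of~$\partial B_+$.
By~\eqref{UH_e}, $H^*(\wt{U}^H)$ thus restricts isomorphically to each of the two components
of the smooth part.
These isomorphisms preserve degree and weight, and so bidegree.
Taking $\iota$-invariants gives the first summand of~$I^-$ and no kernel.

For $\wt{U}^K$, we apply Lemma~\ref{wt_lmm} to the $\iota$-invariants with $\nu\!=\!0$.
By~\eqref{toruswt_e}, the image is the sum of the $\La^{a,b}$ with $a\!\ge\!b$,
and the weight~$w$ part of the kernel lies in degree~$2w$.
The weighted trace of the identity on $H^*(F)^{\iota}$ is thus the sum of
the Poincar\'e polynomial of~$K^-$ and $\sum_{a\ge b}\la_{a,b}q^b$.

A stratum of~$F$ with $2m$ components is a cyclic word of $2m$ distinct blocks of marked points,
with opposite blocks conjugate.
By~\eqref{blocks_e}, the weighted traces of the identity on~$H^*(F)$ have generating function
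$$\sum_{m\ge1}\frac{u_-(2y)^m}{2m}=-\frac12\log\big(1\!-\!u_-(2y)\big).$$
The involution $\iota$ reverses the word.
It preserves a stratum only if $m\!=\!1$, and then acts by inversion.
Its weighted traces have generating function $u_+(2y)/2$.
The average of the two gives~$E^-_{\ell}$.

The last claim follows from Lemma~\ref{wt_lmm}(2), by mapping the lift to~$H^*(Q)$.
\end{proof}

\begin{prp}\label{Up_prp}
The subspace $I^+$ is bigraded.
Its dimension in bidegree $(a,b)$ is $0$ if $a\!>\!b$, $\la_{a,b}$ if $a\!=\!b$,
and $3\la_{a,b}$ if $a\!<\!b$.
The Poincar\'e polynomial of~$K^+$ is
$$E^+_{\ell}-\sum_a\la_{a,a}q^a-(1\!-\!t\!+\!t^2)\sum_{a<b}\la_{a,b}q^a.$$
Every homogeneous element of~$K^+$ extends to a strata class of~$Q$ that vanishes on~$U^-$.
\end{prp}

\begin{proof}
Let $V_+\!\subset\!V$ be the closed subset where neither end has sign~$-$. Put
$$V'=\big(V_+\!\times\!\{\pm1\}^2\big)\big/\!\sim,$$
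where $(v,\ve)\!\sim\!(v,\ve')$ if $\ve$ and $\ve'$ differ only at ends of~$v$ of sign~0.
The space $V'$ has charts and strata of the same form as~$V$,
and the group $\{\pm1\}^2$ acts on it by reflections.

The map $\Phi_2$ sends $V$ to~$V_+$.
Recording the original signs lifts it to a proper map $\Psi\!:V\!\lra\!V'$.
In the charts, $\Psi$ is $x\!\mapsto\!x^2$ on the complex coordinates and
$x\!\mapsto\!x|x|$ on the real ones.
It commutes with $\Phi_3$ and~$G$ and matches the strata bijectively.
It induces isomorphisms on $H^*_c(S)$ and~$H^*_S$ for every stratum $S\!\subset\!F$.
On each of the four components of~$V^{\circ}$, it is an isogeny of the tori and preserves bidegree.
Thus, $\Psi^*$ identifies the sequences~\eqref{les_e} for $V'$ and~$V$,
together with their filtrations by strata.
We work with~$V'$ from now on.

Decompose~\eqref{les_e} by the characters $\prod_{i\in I}\ve_i$ of $\{\pm1\}^2$,
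where $I\!\subset\!\{0,1\}$.
If an end of a stratum~$S$ has sign~0, the reflection at this end fixes~$S$ pointwise and
reverses its Thom class.
So $H^*_c(S)$ contributes to the character~$I$ only if no end in~$I$ has sign~0,
which gives $r\!\ge\!|I|$.
The group $H^*_S$ contributes only if every end of sign~0 lies in~$I$,
which gives $e\!\le\!|I|$.
Lemma~\ref{wt_lmm} thus applies with $\nu\!=\!|I|$.

Each character occurs in $H^*(V^{\circ})$ as one copy of~$H^*(T)$.
The involution $\iota$ acts on $H^1(T)$ by~$-1$.
The involution $\tau$ exchanges the characters $\{0\}$ and~$\{1\}$ and acts trivially
on~$H^*(T)$.
The $G$-invariant part of~\eqref{les_e} thus splits into three sequences,
one for each $\nu\!=\!0,1,2$, and each contains one copy of~$\La$.
By~\eqref{toruswt_e}, the image in the $\nu$-th copy is the sum of
the $\La^{a,b}$ with $b\!\ge\!a\!+\!\nu$.
Since $a\!+\!b$ is even, this gives the stated dimensions of~$I^+$.

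The $\nu$-th kernel has a Poincar\'e polynomial of the form $t^{\nu}k_{\nu}(q)$,
where $q$ records the weight.
The weighted trace of the identity on the $\nu$-th part of $H^*(F)^G$ is then
$$\chi_{\nu}=(-1)^{\nu}k_{\nu}(q)+\sum_{b\ge a+\nu}\la_{a,b}q^a.$$
The formula for $K^+$ is thus equivalent to $\chi_0\!-\!t\chi_1\!+\!t^2\chi_2\!=\!E^+_{\ell}$.

The part of $H^*(F)$ of character~$I$ is $H^*_c(F_I)$, where
$F_I\!\subset\!V_+$ consists of the nodal curves whose ends in~$I$ have sign~$+$.
We average over $\varphi\!\in\!G$ the weighted trace of~$\varphi$ on
$\bigoplus_IH^*_c(F_I)$, with the $I$-th summand counted with the factor~$(-t)^{|I|}$.

A nodal stratum of~$V_+$ is described by its two ends and by the list of blocks of
marked points met in going from end~0 to end~1 in the positive direction.
Each end is a node or a real component.
The list is arbitrary, except that it is nonempty if both ends are nodes.
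If $\varphi$ preserves the labels of the ends, the sum over~$I$ produces
a factor of $1\!-\!t$ for each real component.
We use~\eqref{blocks_e} for each~$\varphi$.
\begin{enumerate}[label=$\bullet$,leftmargin=*]

\item The identity contributes $\big(1-(1\!-\!t)u_-(y)\big)^2\big/\big(1-u_-(2y)\big)-1$.

\item The involution $\iota$ conjugates each block of the list.
It preserves exactly the strata with empty list and acts on them by inversion.
It contributes $\big(1+(1\!-\!t)u_+(y)\big)^2-1$.

\item The involution $\iota\tau$ exchanges the ends and reverses the list.
It preserves exactly the strata with two real nodes and one block and acts on them by inversion.
It contributes $u_+(2y)$.

\item The involution $\tau$ exchanges the ends, reverses the list, and conjugates each block.
It preserves no stratum and contributes~0.

\end{enumerate}
The average gives~$E^+_{\ell}$.
The last claim again follows from Lemma~\ref{wt_lmm}(2).
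\end{proof}

\subsection{Proof of Theorem~\ref{g1_thm}\ref{Betti_it}}
\label{Betti_subs}

\noindent
We first construct some classes on~$Q$.
For $\ell\!=\!2$, consider the closed codimension~2 suborbifolds
$$Z^{\pm}=\big\{z_1^+\!=\!z_2^{\pm}\big\}\qquad\hbox{and}\qquad
Z^0=\big\{z_1^+\!=\!z_1^-,\,z_2^+\!=\!z_2^-\big\}$$
of~$Q_{1,2}$. The normal bundle of $Z^{\pm}$ is complex.
The normal bundle of~$Z^0$ is the sum of the imaginary tangent lines at the two points.
These two lines are canonically isomorphic, because the dualizing sheaf of every curve in~$Q$
is trivial. So $Z^0$ is also canonically co-oriented.

For any~$\ell$ and $i\!\neq\!j$, let $\De_{ij}^{\pm},\Xi_{ij}\!\in\!H^2(Q)$ be the pullbacks of
the classes of $Z^{\pm}$ and~$Z^0$ by the morphism forgetting all pairs except
the $i$-th and~$j$-th.
On each component of~$Q^{\circ}$, the class $\De_{ij}^{\pm}$ restricts to
$(\al_i\!-\!\al_j)(\be_i\!\mp\!\be_j)$.
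The class $\Xi_{ij}$ restricts to a multiple of~$\be_i\be_j$,
which is nonzero on~$Q^{\circ}_2$.
The former classes span~$\La^{1,1}$, and the latter span~$\La^{0,2}$. Therefore,
\begin{equation}\label{global_e}
\hbox{the polynomials in $\De_{ij}^{\pm}$ and $\Xi_{ij}$ restrict onto }
\bigoplus_{a\le b}\La^{a,b}\subset H^*(Q^{\circ}_2).
\end{equation}

\noindent
The restrictions of classes on~$Q$ to~$Q^{\circ}$ lie in $I^+\!\cap\!I^-$.
By Propositions~\ref{Um_prp} and~\ref{Up_prp} and~\eqref{global_e},
the dimensions in bidegree $(a,b)$ are the following multiples of~$\la_{a,b}$:
$$\begin{array}{c|cccc}
&I^+&I^-&I^+\!\cap\!I^-&H^*(Q^{\circ})/(I^+\!+\!I^-)\\
\hline
a>b&0&2&0&1\\
a=b&1&2&1&1\\
a<b&3&1&1&0
\end{array}$$
The Mayer-Vietoris sequence for $Q\!=\!U^+\!\cup\!U^-$ shows that $H^*(Q)$ has a filtration
with quotients $I^+\!\cap\!I^-$, $K^+\!\oplus\!K^-$,
and $H^{*-1}(Q^{\circ})/(I^+\!+\!I^-)$. Thus,
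\begin{equation*}\begin{split}
P(Q)={}&\sum_{a\le b}\la_{a,b}t^{a+b}+\sum_{a\ge b}\la_{a,b}t^{a+b+1}
+E^-_{\ell}-\sum_{a\ge b}\la_{a,b}q^b\\
&+E^+_{\ell}-\sum_a\la_{a,a}q^a-(1\!-\!t\!+\!t^2)\sum_{a<b}\la_{a,b}q^a
=E^+_{\ell}+E^-_{\ell}+\theta_{\ell}.
\end{split}\end{equation*}
The claim now follows from Proposition~\ref{wall_prp}.\qed

\subsection{Proof of Theorem~\ref{g1_thm}\ref{gen_it}}
\label{gen_subs}

\noindent
Let $R_{\ell}\!\subset\!H^*(\R\ov\cM_{1,\ell})$ be the subalgebra generated by the strata classes.
The morphism $\rho$ does not increase the number of nodes.
So it pulls back the strata classes of~$Q$ into~$R_{\ell}$.\\

\noindent
We first show that $\rho^*\De_{ij}^{\pm},\rho^*\Xi_{ij}\!\in\!R_{\ell}$.
It suffices to consider $\ell\!=\!2$.
In this case, $\rho$ is the real blowup along the codimension~3 locus~$Y$
where all four points coincide, and $\rho^*$ is an isomorphism.
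Each $Z\!=\!Z^{\pm},Z^0$ contains~$Y$.
The normal bundle of its proper transform~$\wt{Z}$ is the rank~2 normal bundle of~$Z$
tensored with a real line bundle. So $\wt{Z}$ is co-oriented.
It consists of curves with at least two nodes, so $[\wt{Z}]$ is a strata class.
The classes $[Z]$ and $(\rho^*)^{-1}[\wt{Z}]$ agree outside of~$Y$.
They are equal because $Y$ has codimension~3.\\

\noindent
Next, let $\de\!:H^*(Q^{\circ})\!\lra\!H^{*+1}(Q)$ be the Mayer-Vietoris homomorphism.
By Proposition~\ref{Um_prp} and the table above, its image is spanned by the images of
the subspaces $\La^{a,b}\!\subset\!H^*(Q^{\circ}_2)$ with $a\!\ge\!b$.
Up to sign, $\de$ is $H^*(Q)$-linear.
Its image is thus generated, under multiplication by the classes~$\De_{ij}^{\pm}$,
by the elements $\de x$ with $x\!\in\!\La^{a,0}\!\subset\!H^a(Q^{\circ}_2)$.

We claim that such $\de x$ is a strata class.
Denote by a prime the open subset of curves with at most $a$~nodes.
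By~\eqref{UH_e}, $x$ comes from the interior of the first copy of $B_+$ in~$B$,
and so from a class on~$B_+'$.
The curves with $m$ nodes form open cells of codimension $m\!-\!1$ in the manifold~$\partial B_+$.
Thus, $\partial B_+'$ is a union of such cells of codimension less than~$a$,
and $H^a(\partial B_+')\!=\!0$.
Our class therefore extends to a class on~$B'$ that vanishes on the second copy of~$B_+'$.
Pull it back to $(\wt{U}^H)'$, average over~$\iota$, and take zero on~$(\wt{U}^K)'$.
This extends $x$ to~$(U^-)'$.
By the Mayer-Vietoris sequence for~$Q'$, the class $\de x$ vanishes on~$Q'$, as claimed.\\

\noindent
Now take any class in $H^*(Q)$.
By~\eqref{global_e} and the table, we can subtract a polynomial in $\De_{ij}^{\pm}$
and~$\Xi_{ij}$ to make it vanish on~$Q^{\circ}$.
By Propositions~\ref{Um_prp} and~\ref{Up_prp}, we can then subtract strata classes
to make it vanish on $U^+$ and on~$U^-$.
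What remains lies in the image of~$\de$. Thus, $\rho^*H^*(Q)\!\subset\!R_{\ell}$.\\

\noindent
By Proposition~\ref{wall_prp}, it remains to show that $R_{\ell}$ contains
the Gysin image of each~$D_S$.
We use induction on~$\ell$.
Since $[D_S]\!\in\!R_{\ell}$, it suffices to show that the restriction
$R_{\ell}\!\lra\!H^*(D_S)$ is onto.
The projection to the first factor in~\eqref{DS_e} is the restriction of a forgetful morphism.
By induction, the image thus contains the cohomology of this factor.
By~\cite{Keel}, the cohomology of the second factor is generated by the restrictions of
the classes $[D_{S'}]$ with $S'\!\subsetneq\!S$.\qed

\section{The higher genus moduli spaces}
\label{growth_sec}

\noindent
In this section, $A$ denotes a constant that is independent of all parameters
and may change from line to line. We set $0^0\!=\!1$.

\subsection{The combinatorial structure of $\ov\cM_{g,n}$}

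\noindent
A \textsf{ribbon graph} of type $(h,n)$ is a cell decomposition of the closed oriented surface
of genus~$h$ with $n$~faces and with all vertices at least trivalent.
It has at most $6h\!-\!6\!+\!3n$ edges.
We call it \textsf{symmetric} if it has an orientation-reversing automorphism.

\begin{lmm}\label{ribbon_lmm}
There are at most $A^{h+n}h^{2h}$ ribbon graphs of type $(h,n)$ with unlabeled faces.
At most $A^{h+n}h^h$ of them are symmetric.
\end{lmm}

\begin{proof}
We first count the cell decompositions with at most $E$ edges of a closed surface,
orientable or not, of Euler characteristic $2\!-\!e$.
We use the classical tree-cotree decomposition.
Choose a spanning tree and a spanning tree of the dual graph disjoint from~it.
Exactly $e$ edges belong to neither.
There are at most $A^E$ choices for the first tree as a plane tree with $2e$ half-edges attached.
There are at most $(4e)^e$ ways to join these half-edges by twisted or untwisted bands.
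The result has one face.
The remaining edges are disjoint chords of this face and can be chosen in at most $A^E$ ways.
The total is at most $A^Ee^e$. Taking $e\!=\!2h$ gives the first claim.

Suppose a ribbon graph with $E$ edges has an orientation-reversing automorphism of order~$d$.
The cyclic group it generates acts freely on the $4E$ triangles of the barycentric subdivision.
The quotient is a surface, possibly with boundary, made of $4E/d$ triangles.
Its first Betti number is at most~$h$, because the invariant part of~$H^1$ is isotropic.
Capping the boundary circles gives a cell decomposition with at most $12E$ edges and
$e\!\le\!h\!+\!1$.
The ribbon graph is recovered from this decomposition by marking the caps,
the types of the vertices, and an element of $\Z/d$ on each side of each triangle.
Since $d^{12E/d}\!\le\!A^E$, the second claim follows.
\end{proof}

\noindent
Let $g,n\!\ge\!1$.
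A \textsf{cell type}~$\bG$ consists of a stable graph of genus~$g$ with $n$~legs and,
for each vertex~$v$, a ribbon graph of type $(h_v,n_v)$.
Here $h_v$ is the genus of~$v$, and the faces are identified with the $n_v$ half-edges
and legs at~$v$.
If $\ka$ is the first Betti number of the stable graph, then $\ka\!+\!\sum h_v\!=\!g$.
The number of vertices and the sum of the~$n_v$ are at most $6g\!+\!3n$.

By Strebel's theorem \cite[Section~2]{Kon}, $\cM_{h,n}$ is the orbifold of metric ribbon graphs
all of whose faces have perimeter~1.
Anti-holomorphic isomorphisms correspond to orientation-reversing isometries.
Applying this to every stratum decomposes $\ov\cM_{g,n}$ into locally closed pieces
$P_{\bG}/\Aut(\bG)$, indexed by the cell types with labeled legs.
Here $P_{\bG}$ is the relatively open convex polytope of edge lengths.
The pieces can be ordered so that all initial unions are closed.

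\begin{lmm}\label{cell_lmm}
There are at most $A^{g+n}g^{2g}$ cell types with unlabeled legs.
At most $A^{g+n}g^g$ of them have an orientation-reversing automorphism.
Each has at most $A^{g+n}$ automorphisms, including the orientation-reversing ones.
\end{lmm}

\begin{proof}
Order the faces of each ribbon graph once and for all.
Choose a rooted spanning tree of the stable graph and list its vertices in depth-first order.
A cell type is determined by the following data:
the list of the pairs $(h_v,n_v)$;
the list of the ribbon graphs;
a mark on each face saying whether it is a leg, leads to the parent, leads to a child,
or is none of these;
and a pairing of the $2\ka$ faces of the last kind.
Apart from the ribbon graphs, there are at most $A^{g+n}g^{\ka}$ choices.
The first claim follows from Lemma~\ref{ribbon_lmm}.

Suppose there is an orientation-reversing automorphism.
The vertices in its orbits of odd length carry symmetric ribbon graphs.
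The other vertices can be matched in pairs that carry mirror images.
If there are $k$ pairs of positive genus, they can be matched in at most $(2k)^k\!\le\!g^k$ ways.
A pair of type $(h,n')$ with $h\!\ge\!1$ offers at most
$A^{h+n'}h^{2h}\!\le\!(2A)^{h+n'}g^{2h-1}$ choices.
The list of the ribbon graphs can thus be chosen in at most $A^{g+n}g^{g-\ka}$ ways.
This gives the second claim.

An automorphism is determined by the image of one barycentric triangle at each vertex.
Except at the root, the image of the vertex is already determined by the action at its parent.
If $E_v$ is the number of edges at~$v$, there are thus at most
$4(\sum E_v)\prod(4E_v)\!\le\!A^{g+n}$ automorphisms.
\end{proof}

\subsection{Lower bounds}

\noindent
The real estimate rests on a version of the Harer-Zagier bound for the complex compactification.
We know of no published reference for it and include a proof.

\begin{lmm}\label{HZ_lmm}
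For all $h\!\ge\!2$, $b_*(\ov\cM_h)\ge A^{-h}h^{2h}$.
\end{lmm}

\begin{proof}
By~\cite{HZ}, the ordinary Euler characteristic of~$\cM_g$ is asymptotic to
$\zeta(1\!-\!2g)/(2\!-\!2g)$. Thus,
$$b_*(\cM_{g,1})\ge b_*(\cM_g)\ge A^{-g}g^{2g}.$$
We use this to find a stratum with few nodes on which many classes survive.
We then copy these classes to a stratum without symmetries.

For $n\!\ge\!1$, choose a graded $S_n$-invariant complement
$V_{h,n}\!\subset\!H^*(\ov\cM_{h,n})$ to the kernel of the restriction to~$\cM_{h,n}$.
By \cite[Corollaire~8.2.8]{Deligne}, this kernel is spanned by pushforwards from the boundary.
By induction, $H^*(\ov\cM_{h,n})$ is spanned by the pushforwards of the spaces
$\bigotimes_vV_{h_v,n_v}$ under the gluing maps of the stable graphs.

Let $\mu_{h,n}$ be the least number of homogeneous generators of the $S_n$-module~$V_{h,n}$.
Strebel's decomposition presents $H^*(\cM_{h,n})$ as a subquotient of a sum of
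cyclic $S_n$-modules, one for each unlabeled ribbon graph.
By semisimplicity and Lemma~\ref{ribbon_lmm},
\begin{equation}\label{mu_e}
\mu_{h,n}\le\dim V_{h,n} \qquad\hbox{and}\qquad \mu_{h,n}\le A^{h+n}h^{2h}.
\end{equation}

The normal crossings boundary gives a spectral sequence converging to $H^*_c(\cM_{g,1})$
with first page
$$\bigoplus_{\Ga'}\Big(H^*\big(\ov\cM_{\Ga'}\big)\otimes\det\textnormal{Edg}(\Ga')\Big)_{\Aut(\Ga')}.$$
The sum is over the stable graphs~$\Ga'$, and $\ov\cM_{\Ga'}$ is the product of
the moduli spaces at the vertices.
This page is spanned by classes indexed by the following data:
a stable graph~$\Ga$ with an ordering of the half-edges at each vertex,
a subset of its edges to be kept in~$\Ga'$,
and one generator at each vertex.
As in the proof of Lemma~\ref{cell_lmm}, there are at most $A^gg^{\ka}$ such graphs
with first Betti number~$\ka$.
So some graph~$\Ga$ satisfies
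\begin{equation}\label{big_e}
g^{\ka}\prod_v\mu_{h_v,n_v}\ge A^{-g}g^{2g}.
\end{equation}
By~\eqref{mu_e} and $\ka\!+\!\sum h_v\!=\!g$, this implies
$$\ka\log g+2\sum_{h_v>0}h_v\log(g/h_v)\le Ag.$$
Thus, $\ka\!\le\!Ag/\log g$.
Separating the vertices with $h_v\!>\!\sqrt{g}$ from the others, we find that
the number~$k$ of vertices of positive genus is also at most $Ag/\log g$.
By stability,
$$\sum_vn_v\le6\ka+4k\le Ag/\log g.$$

By \cite[Section~2]{Loo}, there exists $s$ such that the square-free monomials in
the $\psi$-classes are linearly independent in $H^*(\cM_{h',n'})$ for all $h'\!\ge\!s$
and $n'\!\le\!3$.
Discard the vertices of~$\Ga$ of genus at most~$2s$.
By \eqref{mu_e}, \eqref{big_e}, and the bound on~$\ka$, the tensor product $V_{\Ga}$ of
the spaces $V_{h_v,n_v}$ over the remaining vertices has dimension at least $A^{-g}g^{2g}$.
Let $n$ be the number of half-edges and legs at these vertices.

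Take a path of new vertices $v_0,\ldots,v_m$ with $m\!\ge\!n$.
Give $v_0$ a genus in $\{s\!+\!1,\ldots,2s\}$ and the others genus~$s$.
Join each of the $n$ half-edges to a different one of $v_1,\ldots,v_m$.
The resulting stable graph~$\Theta$ has no legs and no nontrivial automorphisms.
Its genus~$h$ can be made any integer that is at least $g\!+\!(s\!+\!1)n\!+\!2s$.

Let $\jmath\!:\ov\cM_{\Theta}\!\lra\!\ov\cM_h$ be the gluing map.
For $x\!\in\!V_{\Ga}$, the restriction of $\jmath_*(x\!\otimes\!1)$ to the open stratum
$\cM_{\Theta}$ is $x\!\otimes\!1$ times the Euler class
$\prod(-\psi\!-\!\psi')$ of the normal bundle; the product is over the edges.
Consider the K\"unneth component of this Euler class of degree~0 on the old vertices.
Up to sign, it is a nonempty sum of distinct square-free monomials on the new vertices.
It is nonzero by the choice of~$s$.
Looking at the lowest degree on the old vertices, we see that
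$x\!\mapsto\!\jmath_*(x\!\otimes\!1)$ is injective.

Thus, $b_*(\ov\cM_h)\!\ge\!A^{-g}g^{2g}$ whenever $h\!\ge\!g\!+\!Ag/\log g$.
For large~$h$, we can take $g\!=\!h\!-\!\lceil A'h/\log h\rceil$ with a constant~$A'$.
Then $g^{2g}\!\ge\!A^{-h}h^{2h}$.
\end{proof}

\begin{prp}\label{embed_prp}
If $2h\!+\!2\!\le\!g\!<\!3h$ and $\ell\!\ge\!0$, there is a linear injection
$H^*(\ov\cM_h)\!\lra\!H^*(\R\ov\cM_{g,\ell})$.
\end{prp}

\begin{proof}
Attaching a curve at $z_{\ell+1}^+$ and its conjugate at $z_{\ell+1}^-$ defines a map
$$\jmath\!:\R\ov\cM_{g-2h,\ell+1}\times\ov\cM_{h,1}\lra\R\ov\cM_{g,\ell}.$$
Since $2h\!<\!g\!<\!3h$, a stable genus~$g$ curve has at most two unmarked tails of genus~$h$.
So $\jmath$ is a double cover of a closed suborbifold of codimension~2.
Its deck transformation~$\tau$ exchanges $z_{\ell+1}^{\pm}$ and conjugates the tail.
The normal bundle of~$\jmath$ is a complex line bundle with first Chern class
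$-\psi\!-\!\psi'$, where $\psi$ and $\psi'$ are the cotangent classes at~$z_{\ell+1}^+$
and on the tail.
The involution $\tau$ reverses its orientation. Thus,
$$\jmath^*\jmath_*x=-2(\psi\!+\!\psi')\,x \qquad\hbox{if}\quad \tau^*x=-x.$$

We have $\tau^*\psi\!=\!-\psi$.
The class $\psi$ is nonzero, as it has positive degree on the family in which $z_{\ell+1}^+$
moves on a fixed curve without real points.
Write $a\!\in\!H^*(\ov\cM_h)$ as $a_+\!+\!a_-$, with $a_+$ invariant and $a_-$ anti-invariant
under complex conjugation. Let $\pi\!:\ov\cM_{h,1}\!\lra\!\ov\cM_h$ be the forgetful morphism and
$$x(a)=\psi\otimes\pi^*a_++1\otimes\pi^*a_-.$$
Then $\tau^*x(a)\!=\!-x(a)$. Integration along~$\pi$ gives
$$\pi_*\jmath^*\jmath_*x(a)=-2(2h\!-\!2)\big(\psi\otimes a_++1\otimes a_-\big).$$
So $a\!\mapsto\!\jmath_*x(a)$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{growth_thm}}

\noindent
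The numbers $g^g\ell!$ and $N!$ agree up to a factor of~$A^N$.
It thus suffices to show that, up to such factors,
\begin{equation}\label{goal_e}
b_*\big(\R\ov\cM_{g,\ell}\big)~\hbox{is}~g^g\ell! \qquad\hbox{and}\qquad
b_*\big(\ov\cM_{g,2\ell}\big)~\hbox{is}~g^{2g}(2\ell)!\,.
\end{equation}

\noindent
{\bf{\emph{Upper bounds.}}} Suppose $\ell\!\ge\!1$.
The space $\R\ov\cM_{g,\ell}$ decomposes into the pieces $P_{\bG}^{\si}/\Aut(\bG,\si)$.
Here $\si$ runs over the conjugacy classes of orientation-reversing involutions of~$\bG$
that exchange the legs $j^+$ and~$j^-$.
Since $P_{\bG}^{\si}$ is convex and relatively open,
the compactly supported cohomology of each piece is at most one-dimensional.
The legs can be labeled compatibly with~$\si$ in at most $2^{\ell}\ell!$ ways.
By Lemma~\ref{cell_lmm}, there are thus at most $A^Ng^g\ell!$ pieces.
Similarly, $\ov\cM_{g,2\ell}$ has at most $A^Ng^{2g}(2\ell)!$ pieces.

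For $\ell\!=\!0$, consider the forgetful morphism $f\!:\R\ov\cM_{g,1}\!\lra\!\R\ov\cM_{g,0}$.
Outside of codimension~2, it is a submersion whose fibers are the smooth loci of
the complex curves, parametrized by~$z_1^+$.
So $f$ identifies the orientation local systems and has a Gysin homomorphism~$f_*$.
Let $\omega$ be the pullback of $\psi\!\in\!H^2(\ov\cM_{g,1})$ by the map forgetting $z_1^-$
and~$\si$. Then $f_*(\omega f^*x)\!=\!(2g\!-\!2)x$, and so $f^*$ is injective.
Likewise, $b_*(\ov\cM_g)\!\le\!b_*(\ov\cM_{g,1})$.
The upper bounds for $\ell\!=\!0$ thus follow from those for $\ell\!=\!1$.\\

\noindent
{\bf{\emph{Lower bounds.}}}
For $g\!\ge\!10$, apply Lemma~\ref{HZ_lmm} and Proposition~\ref{embed_prp} with
$h\!=\!\lfloor g/2\rfloor\!-\!1$.
This gives $b_*(\R\ov\cM_{g,\ell})\!\ge\!A^{-g}g^g$.
After $A$ is enlarged, this bound holds for all~$g$.

By~\eqref{rec_e},
$$b_*(\cH_{\ell,0})\ge b_*(\cH_{1,\ell-1}) \qquad\hbox{and}\qquad
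b_*(\cH_{1,s})\ge s(s\!-\!1)\,b_*(\cH_{1,s-2}).$$
Thus, $b_*(\R\ov\cM_{g,\ell})\!\ge\!(\ell\!-\!1)!\,b_*(\R\ov\cM_{g,1})$ for odd~$\ell$.
For $\ell\!\ge\!1$, the forgetful morphism to $\R\ov\cM_{g,\ell}$ has a section,
so $b_*(\R\ov\cM_{g,\ell})$ is nondecreasing in~$\ell$.
This gives the first lower bound in~\eqref{goal_e}.
The complex Hassett spaces satisfy~\eqref{rec_e} without the factor~$2^j$
\cite[Theorem~1.1]{Kiem}.
The second lower bound follows in the same way from Lemma~\ref{HZ_lmm}.\qed

\subsection{Proof of Theorem~\ref{max_thm}}

\begin{lmm}\label{quot_lmm}
If $H\!\subset\!\textnormal{GL}_d(\Q)$ is a finite group, then
$\dim H^*_c(\R^d/H;\Z_2)\le A^d$.
\end{lmm}

\begin{proof}
By the transfer \cite[Chapter~III]{Bredon}, we can replace $H$ by a Sylow 2-subgroup.
Every finite 2-subgroup of $\textnormal{GL}_d(\Q)$ is conjugate to a subgroup of
a Sylow 2-subgroup of the signed permutation group \cite[Lecture~I]{Serre}.
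The latter is a product of groups~$W_k$ acting on~$\R^{2^k}$, where
$W_0\!=\!\{\pm1\}$ and $W_{k+1}\!=\!W_k\wr\Z_2$.

We construct a $W_k$-invariant partition of $\R^{2^k}$ into $f_k$ open cells
with three properties.
Each cell is fixed pointwise by its stabilizer.
Each cell is open in the union of its translates.
The orbits can be ordered so that all initial unions are closed.
For $k\!=\!0$, we partition $\R$ by the sign.

Given the partition for~$W_k$, identify the cells with Euclidean spaces,
equivariantly along each orbit.
For $W_{k+1}$, take the products of two cells.
If the two factors lie in the same orbit, their product is $\R^m\!\times\!\R^m$.
We then subdivide it into $2m\!+\!1$ cells by the position and sign of
the first nonzero coordinate of $x\!-\!y$, where $(x,y)$ is the point.
The exchange of the factors reverses this sign and fixes the diagonal pointwise.
The three properties are thus preserved.

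Since $f_{k+1}\!\le\!(2^{k+1}\!+\!1)f_k^2$, the sequence $2^{-k}\log f_k$ is bounded.
The product partition of~$\R^d$ thus has at most $A^d$ cells.
Each of them maps homeomorphically onto a cell of~$\R^d/H$.
\end{proof}

\noindent
The real locus of $\ov{M}_{g,1}$ meets a piece $P_{\bG}/\Aut(\bG)$ only if $\bG$ has
an orientation-reversing automorphism.
By Lemma~\ref{cell_lmm}, there are at most $A^gg^g$ such pieces.
Radial rescaling about a fixed point identifies $P_{\bG}$ with
a rational representation of~$\Aut(\bG)$ of dimension at most~$6g$.
Apply the Smith inequality \cite[Chapter~III]{Bredon} to the one-point compactification of
each piece.
By Lemma~\ref{quot_lmm}, the real part of each piece has compactly supported
$\Z_2$-cohomology of dimension at most~$A^g$.
This proves the first claim.\\

\noindent
By Lemma~\ref{HZ_lmm},
$$b_*\big(\ov{M}_{g,1}(\C);\Z_2\big)\ge b_*\big(\ov\cM_{g,1}\big)\ge A^{-g}g^{2g}.$$
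So $\ov{M}_{g,1}$ is not maximal for large~$g$.
A compact real variety is maximal if and only if its Borel equivariant $\Z_2$-cohomology
maps onto its ordinary $\Z_2$-cohomology; see \cite[Section~2]{KR}.
Maximality therefore passes to equivariant retracts.
Attaching a fixed real rational curve at the marked point makes $\ov{M}_{g,1}$
an equivariant retract of~$\ov{M}_{g,n}$ for every $n\!\ge\!2$.
This proves the second claim.\qed

\end{document}
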